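\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\sg}{\bm{\sigma}}
\newcommand{\vp}{\bm{p}}
\newcommand{\vk}{\bm{k}}
\newcommand{\vq}{\bm{q}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vn}{\bm{n}}
\newcommand{\vx}{\bm{x}}
\newcommand{\cA}{{\cal A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\begin{center}
{\bf\LARGE A probe of tensor currents in nuclear $\beta$ decay free of recoil-order form factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Searches for tensor currents in $\beta$ decay rely on the Fierz term $b$. At the precision needed to compete with the LHC, this term is imitated by weak magnetism and other nuclear form factors, which are at present calculated or fitted. We show that they can be eliminated exactly. For an oriented $1^+\to0^+$ transition we construct, at each point of the Dalitz plot, a ratio of angular correlations $m_*$ that equals the electron mass in the Standard Model, for arbitrary form factors and to all orders in recoil. A tensor current shifts it by $b$ times the electron energy. This relation and a rank condition exhaust the form-factor-independent tests available at one Dalitz point. The Fermi function and the finite-size Coulomb terms that grow with energy also cancel. The leading nuclear-size effect left is identical to a tensor interaction, and we obtain it in closed form; it is about $4\times10^{-4}$ in $b$ for $^{18}$F. In an ideal experiment with $N$ decays, an explicit estimator reaches $\delta b\simeq11/\sqrt N$ at a kinetic end-point of 1~MeV.
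\end{abstract}

\section{Introduction}

A tensor interaction between light quarks and leptons can be sought both in nuclear $\beta$ decay and in the production of energetic leptons at the LHC. Naviliat-Cuncic and Gonz\'alez-Alonso \cite{NG} compared the two approaches in an effective field theory. They found that the best nuclear limits come from the Fierz term $b$, and that $b$ must be measured to $10^{-3}$ or better to keep pace with the LHC. They also identified the errors on recoil, nuclear-structure and radiative corrections as the eventual limit of this program.

In their normalization, the global fit of Ref.~\cite{FGN} gives the tensor coupling $\epsilon_T=(1.3\pm3.3)\times10^{-4}$. Ratios of electron capture to positron emission have recently given $(1.1\pm0.8)\times10^{-3}$ \cite{DH}. Much theoretical work has gone into the corrections. The distributions have been expanded in the recoil momentum \cite{Holstein,CF} and in the Coulomb interaction \cite{BGG}. The form factors entering these expansions have been computed {\it ab initio} for $^6$He \cite{GM,King} and $^8$Li \cite{Sarg}, and in the shell model for the capture ratios \cite{DH}; see Ref.~\cite{SG} for a review. Such calculations are accurate in the lightest nuclei, but each transition needs its own.

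A different strategy is to find an observable with a fixed Standard Model (SM) value. Treiman \cite{Treiman} noticed that the spin asymmetry of the recoil vanishes in Gamow-Teller decays. This holds only in the allowed approximation, and the systematic error of the measurement in $^{80}$Rb was dominated by an uncertainty of $0.019$ from weak magnetism \cite{Pitcairn}. Relations valid for arbitrary form factors are known in muon capture \cite{Bernabeu}. The closest precedent for our work is the set of such relations found by Alguer\'o {\it et al.} for $B\to D^*\ell\nu$, which are broken by tensor operators \cite{Alguero}. Those relations compare different lepton energies at fixed momentum transfer. In a nucleus they would be exposed to the energy dependence of the Coulomb distortion.

In this paper we first derive a relation that is independent of the form factors and involves a single electron energy and a single recoil energy. We obtain its exact dependence on the tensor amplitudes and determine all the relations of this kind. We next include the Coulomb field and find that its leading finite-size effect reduces to one constant. We finally compare the statistical reach with that of other searches. The result is a new observable and its SM prediction. We do not extract a new limit on $\epsilon_T$, since we know of no data with the required information.

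\section{Theoretical description}

\subsection{Tensor coupling}

We use the normalization of Ref.~\cite{NG},
\begin{equation}
{\cal L}\supset-\frac{G_FV_{ud}}{\sqrt2}\,\epsilon_T\;
\bar e\sigma_{\mu\nu}(1-\gamma_5)\nu_e\;\bar u\sigma^{\mu\nu}(1-\gamma_5)d+{\rm h.c.}
\end{equation}
In the allowed impulse approximation, the ratio of the tensor and axial amplitudes in $\beta^-$ decay is $\eps=-4g_T\epsilon_T/g_A$. The spectrum then acquires a factor $1+bm/E$, where $m$ and $E$ are the mass and total energy of the electron. To first order in $\eps$, and without the Coulomb field,
\begin{equation}
b=2\re\eps\simeq-6.2\,\re\epsilon_T ,
\label{eq:b}
\end{equation}
with the nucleon charges used in Ref.~\cite{DH}. The sign is reversed in $\beta^+$ decay. Neutrinos are taken massless and, unless stated otherwise, left-handed. Electromagnetic effects are postponed to Sec.~\ref{sec:em}.

\subsection{Kinematics and lepton spinors}

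We work in the rest frame of the parent. The electron and the antineutrino have four-momenta $(E,\vp)$ and $(k,\vk)$. The daughter has momentum $-\vq$, where $\vq=\vp+\vk$. A point of the Dalitz plot is specified by $E$ and $r=|\vq|$.

We take the $z$ axis along $\vq$ and the $x$ axis in the decay plane, so that $p_x=-k_x=p_\perp$. In the interior of the plot $p_\perp>0$. With $p^\pm=E\pm p_z$ and $k^\pm=k\pm k_z$,
\begin{equation}
k^+k^-=p_\perp^2,\qquad p^+p^-=p_\perp^2+m^2\equiv u .
\label{eq:kin}
\end{equation}

Let $\xi$ and $\zeta$ be the left- and right-handed two-component parts of the electron spinor, and $\chi$ the antineutrino spinor. The free equations of motion are
\begin{equation}
m\zeta=(E+\sg\cdot\vp)\,\xi,\qquad(k+\sg\cdot\vk)\,\chi=0 .
\label{eq:eom}
\end{equation}
We normalize $\chi\chi^\dagger=k-\sg\cdot\vk$. The sums over the electron spin are
\begin{equation}
\sum\xi\xi^\dagger=E-\sg\cdot\vp,\qquad
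\sum\zeta\xi^\dagger=m,\qquad
\sum\zeta\zeta^\dagger=E+\sg\cdot\vp .
\label{eq:sums}
\end{equation}

\subsection{Nuclear amplitudes}

Consider a $1^+\to0^+$ transition. Let $\lambda$ be the spin projection of the parent on the $z$ axis, with polarization vectors $\ve_\pm=\mp(\hat{\bm x}\pm i\hat{\bm y})/\sqrt2$ and $\ve_0=\hat{\bm z}$.

The $V-A$ lepton current has components $\xi^\dagger\chi$ and $\xi^\dagger\sg\chi$. The scalar and tensor lepton bilinears reduce to $\zeta^\dagger\chi$ and $\zeta^\dagger\sg\chi$. The daughter is spinless and moves along the $z$ axis. Invariance of the nuclear matrix elements under rotations about that axis therefore restricts the amplitudes to
\begin{align}
\cA_\pm&=(H_\pm\,\xi^\dagger+G_\pm\,\zeta^\dagger)\,\sg\cdot\ve_\pm\,\chi ,\nonumber\\
\cA_0&=\xi^\dagger(H_0\sigma_z+H_t)\chi+\zeta^\dagger(G_0\sigma_z+G_t)\chi .
\label{eq:amp}
\end{align}
This form involves no expansion in recoil and no impulse approximation.

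The four $H$ are functions of $r$ that contain all vector and axial form factors, including many-body and second-class currents. Equation~(\ref{eq:eom}) gives
\begin{equation}
m\,\zeta^\dagger\chi=\xi^\dagger(E+k+\sg\cdot\vq)\chi .
\label{eq:ps}
\end{equation}
The pseudoscalar amplitude $G_t$ can thus be absorbed in $H_0$ and $H_t$, as usual, and we set it to zero. The three remaining $G_\lambda$ are proportional to $\epsilon_T$.

The allowed approximation is $H_\pm=H_0=g$, $H_t=0$ and $G_\lambda=\eps g$, where $g$ is the Gamow-Teller amplitude. Weak magnetism gives $H_\pm=g(1\pm wr)$, typically with $|w|\simeq2\times10^{-3}$~MeV$^{-1}$. It multiplies the spectrum by $1+\frac43w(E_0-2E+m^2/E)$, where $E_0$ is the end-point energy \cite{Holstein}. The last term alone imitates a Fierz term of $1.4\times10^{-3}$.

\section{Correlations in the decay of oriented nuclei}

\subsection{The decay matrix}

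When the electron spin is not observed, all the information at a Dalitz point is contained in the Hermitian matrix
\begin{equation}
M_{\lambda\lambda'}=\tfrac12\sum\cA_\lambda\cA_{\lambda'}^* .
\end{equation}
A parent with spin wave function $\psi$ decays at a rate proportional to $\sum\psi_\lambda\psi_{\lambda'}^*M_{\lambda\lambda'}$.

Suppose that the nuclei are oriented along a laboratory axis $\vn$, with populations $f_{+},f_0,f_{-}$. Define the polarization $P=f_+-f_-$ and the alignment $T=1-3f_0$. Apart from phase space, the rate is
\begin{equation}
\omega(\vn)=t+P\,\bm v\cdot\vn+T\,Q_{ij}n_in_j ,
\label{eq:rate}
\end{equation}
where $t={\rm tr}\,M/3$ and $Q$ is symmetric and traceless. The components of $\vn$ refer to the axes of the event, so $t$, $\bm v$ and $Q$ are angular moments of the observed $\beta$--recoil coincidences.

The state with projection $+1$ along the direction $(\theta,\phi)$ has $P=T=1$ and
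\[
\psi=\big(e^{-i\phi}\cos^2\tfrac\theta2,\ \tfrac1{\sqrt2}\sin\theta,\ e^{i\phi}\sin^2\tfrac\theta2\big).
\]
Comparing the two expressions for the rate at $\theta=0,\pi$, and comparing their terms in $e^{\pm2i\phi}$, we find
\begin{equation}
M_{\pm\pm}=t\pm v_z+Q_{zz},\qquad M_{+-}=Q_{xx}-Q_{yy}+2iQ_{xy}.
\label{eq:moments}
\end{equation}

\subsection{An exact relation}

We define the observable $m_*\ge0$ by
\begin{equation}
m_*^2=p_\perp^2\left(\frac{M_{++}M_{--}}{|M_{+-}|^2}-1\right)
=p_\perp^2\left[\frac{(t+Q_{zz})^2-v_z^2}{(Q_{xx}-Q_{yy})^2+4Q_{xy}^2}-1\right].
\label{eq:def}
\end{equation}
Our main result is that, for arbitrary amplitudes (\ref{eq:amp}) with $H_\pm\neq0$ and $M_{+-}\neq0$,
\begin{equation}
m_*=\frac{\left|m(1+\eps_+\eps_-)+\eps_+p^++\eps_-p^-\right|}{|1-\eps_+\eps_-^*|},
\qquad\eps_\pm=\frac{G_\pm}{H_\pm}.
\label{eq:main}
\end{equation}
In particular, {\it without a tensor interaction $m_*=m$ at every interior point of the Dalitz plot, whatever the form factors.}

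To derive Eq.~(\ref{eq:main}), use $\sg\cdot\ve_+=-\sqrt2\,|{\uparrow}\rangle\langle{\downarrow}|$ and $\sg\cdot\ve_-=\sqrt2\,|{\downarrow}\rangle\langle{\uparrow}|$. The two amplitudes factorize:
\begin{equation}
\cA_+=-\sqrt2\,H_+(\xi_\uparrow^*+\eps_+\zeta_\uparrow^*)\chi_\downarrow,\qquad
\cA_-=\sqrt2\,H_-(\xi_\downarrow^*+\eps_-\zeta_\downarrow^*)\chi_\uparrow .
\end{equation}
We have $|\chi_\downarrow|^2=k^+$, $|\chi_\uparrow|^2=k^-$ and $\chi_\downarrow\chi_\uparrow^*=p_\perp$. The sums (\ref{eq:sums}) then give
\begin{align}
M_{\pm\pm}&=|H_\pm|^2k^\pm X_\pm,\qquad X_\pm=p^\mp+2m\re\eps_\pm+|\eps_\pm|^2p^\pm,\nonumber\\
M_{+-}&=H_+H_-^*\,p_\perp^2\,(1-\eps_+\eps_-^*).
\label{eq:M}
\end{align}
The factors $H_\pm$ cancel in Eq.~(\ref{eq:def}). With $k^+k^-=p_\perp^2$ we are left with
\[
m_*^2=\frac{X_+X_-}{|1-\eps_+\eps_-^*|^2}-p_\perp^2 .
\]
Multiplying out, and using $p^+p^-=p_\perp^2+m^2$, one finds
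\begin{equation}
X_+X_--p_\perp^2|1-\eps_+\eps_-^*|^2=\left|m(1+\eps_+\eps_-)+\eps_+p^++\eps_-p^-\right|^2 ,
\end{equation}
which proves Eq.~(\ref{eq:main}).

To first order in the tensor coupling, $m_*-m=\re(\eps_+p^++\eps_-p^-)$. Nuclear structure can rescale this signal, but it cannot produce one. It is therefore enough to evaluate the signal in the allowed approximation, $\eps_\pm=\eps$, where
\begin{equation}
m_*=m+bE .
\label{eq:lin}
\end{equation}
Since $m_*$ is a ratio at one Dalitz point, it is unchanged when the rate is multiplied by any function of $E$ and $r$. In $\beta^+$ decay the lepton helicities are reversed. This exchanges the roles of $\lambda=\pm1$, and Eqs.~(\ref{eq:def}) and (\ref{eq:lin}) keep their form.

\subsection{Completeness}
\label{sec:complete}

We now show that only one other relation is independent of the form factors. At an interior Dalitz point, {\it a positive semidefinite matrix $M$ with $M_{+-}\neq0$ arises from some complex $H_\pm,H_0,H_t$, with all $G_\lambda=0$, if and only if}
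\begin{equation}
\det M=0\qquad{\rm and}\qquad m_*=m .
\label{eq:two}
\end{equation}

Regard each $\cA_\lambda/\sqrt2$ as a vector in the two-dimensional space of electron spins. Then $M$ is the Gram matrix of three vectors in $\mathbb C^2$, so its determinant vanishes. Together with Eq.~(\ref{eq:main}), this shows that the conditions are necessary.

Conversely, if $\det M=0$, then $M$ is the Gram matrix of three vectors $a_\lambda\in\mathbb C^2$. Choose $|H_\pm|$ to reproduce $M_{\pm\pm}$ in Eq.~(\ref{eq:M}), and their relative phase to reproduce the phase of $M_{+-}$. The condition $m_*=m$ ensures that $|M_{+-}|$ is reproduced too. The pairs $a_\pm$ and $\cA_\pm/\sqrt2$ now have the same Gram matrix, so a unitary transformation maps one to the other.

It remains to match the image of $a_0$. Since $p_\perp\neq0$, the spinors $\chi$ and $\sigma_z\chi$ are linearly independent. The two spinors $\xi$ are also independent, because $\det(E-\sg\cdot\vp)=m^2\neq0$. Hence $\cA_0$ covers all of $\mathbb C^2$ as $H_0$ and $H_t$ vary, which completes the proof.

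The two conditions test different interactions. The argument for $\det M=0$ uses only the existence of a single neutrino helicity, so this condition holds for any $G_\lambda$. In the allowed approximation the null vector is the parent spin state directed opposite to $\vk$. The rank condition is thus an exact counterpart of the observation in Ref.~\cite{NG} that the measured neutrino asymmetry of a Gamow-Teller decay has no linear sensitivity to $\epsilon_T$. Right-handed neutrinos add a second positive matrix to $M$, of second order in their couplings, and can make $\det M$ positive.

\subsection{Unoriented nuclei}

Without orientation only $t$ is measured, and no test linear in $b$ can be independent of the form factors. To see this, neglect the recoil energy, so that $E+k=E_0$, and set $g=1$. With $D=2(Ek-\vp\cdot\vk)$, the allowed rate is $t_0=\frac23Ek+\frac16D$, and the Fierz term adds $bmk$ to it.

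Now add instead the amplitude
\begin{equation}
\delta\cA=\frac{3\kappa}{2}\,\xi^\dagger\Big[E_0\,\sg\cdot\ve+\vq\cdot\ve
-\frac{2E_0}{m^2}(\vq\cdot\ve)(E_0+\sg\cdot\vq)\Big]\chi ,
\end{equation}
where $\kappa$ is a small real constant. It changes only the axial form factors. Its interference with the allowed amplitude follows from Eqs.~(\ref{eq:sums}) and (\ref{eq:ps}):
\begin{equation}
\delta t=\kappa\left[3E_0t_0-(E\,\vq\cdot\vk+k\,\vq\cdot\vp)+2E_0\,\vq\cdot\vk\right]
=\kappa\,(2E_0^2+m^2)\,k .
\end{equation}
In the last step we used $\vq\cdot\vk=E_0k-D/2$ and $\vq\cdot\vp=E_0E-m^2-D/2$. The choice $\kappa=bm/(2E_0^2+m^2)$ reproduces the Fierz term over the whole Dalitz plot. These form factors need not have a natural size, but excluding them requires information beyond the distribution itself.

\subsection{Other spins}

Consider a pure Gamow-Teller transition $J\to J'$ in which only multipoles of rank one are kept. By the Wigner-Eckart theorem its amplitudes are those of Eq.~(\ref{eq:amp}) times Clebsch-Gordan coefficients. After summing over the daughter spin, Eq.~(\ref{eq:rate}) holds with
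\[
f_\lambda=\sum_\mu\pi_\mu\,|\langle J'\,\mu-\lambda;1\,\lambda|J\mu\rangle|^2 ,
\]
where $\pi_\mu$ are the parent populations. Whenever the resulting $P$ and $T$ are nonzero, $m_*$ is again free of weak magnetism and of the induced tensor and pseudoscalar terms. Multipoles of higher rank, which do not exist in $1^+\to0^+$ transitions, remain as corrections.

\section{Electromagnetic corrections}
\label{sec:em}

\subsection{Suppression by the electron mass}

We treat the daughter as a static spherical charge distribution $\rho$, normalized to unity, with radius $R$. The potential energy of the electron is
\[
V(\vx)=-\alpha Z\int d^3y\,\frac{\rho(\bm y)}{\ell},\qquad\bm\ell=\vx-\bm y .
\]
For positrons $Z\to-Z$. The left-handed part $\varphi$ of the electron wave function obeys
\begin{equation}
\left[\nabla^2+(E-V)^2-m^2-i\sg\cdot(\nabla V)\right]\varphi=0 .
\label{eq:second}
\end{equation}

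To all orders in $\alpha Z$ the SM amplitudes therefore have the form $\cA_\lambda=\xi^\dagger N_\lambda\chi$. The $2\times2$ matrices $N_\lambda$ depend on the mass only through $p^2=E^2-m^2$. Equation~(\ref{eq:sums}) gives
\begin{equation}
M_{++}M_{--}-|M_{+-}|^2=\tfrac14\,m^2\left|\det(N_+\chi,\,N_-\chi)\right|^2 ,
\end{equation}
so $m_*$ keeps an overall factor of $m$. Away from the boundary of the Dalitz plot, a relative distortion $\delta$ of the $N_\lambda$ imitates a Fierz term of order $\delta\,m/E$. In a spectrum or an asymmetry, the same distortion competes with $bm/E$ and corresponds to $b\sim\delta\,E/m$.

In the allowed point-nucleus limit, the SM distribution at any $Z$ is the plane-wave one times the Fermi function \cite{JTW}, so $m_*=m$ still holds. The leading departure comes from the nuclear size.

\subsection{Finite nuclear size}

We work to first order in $\alpha Z$ and keep terms up to first order in the lepton momenta. We show that at this order
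\begin{equation}
m_*=m+(b+b_C)E ,
\label{eq:withC}
\end{equation}
where $b_C$ is a constant of order $\alpha ZmR$, given in Eq.~(\ref{eq:bC}) below.

The first-order correction to $\varphi$ satisfies
\begin{equation}
(\nabla^2+p^2)\,\delta\varphi=(2EV+i\sg\cdot\nabla V)\,\xi\,e^{i\vp\cdot\vx}.
\label{eq:born}
\end{equation}
It consists of a standing-wave part and an absorptive part. For time-reversal invariant couplings, the absorptive part contributes at this order only to $T$-odd correlations \cite{CT}. It gives $M_{+-}$ an imaginary part, which enters $m_*$ at second order and can be dropped.

For a point charge, the scattering solutions are given to this order by the Sommerfeld-Maue functions \cite{BM},
\[
{\cal N}e^{i\vp\cdot\vx}\Big(1+\frac{i\sg\cdot\nabla}{2E}\Big)F_\pm\,\xi,\qquad
F_\pm=1\pm i\eta\sum_{n\ge1}\frac{(\pm ip|\vx|-i\vp\cdot\vx)^n}{n\,n!},
\]
with $\eta=\alpha ZE/p$ and $|{\cal N}|=1+\pi\eta/2$. The standing wave is the average over the two signs. It is a multiple of the plane wave, which does not affect $m_*$, plus terms containing odd powers of $|\vx|$. No bounded harmonic function near the origin has the latter form, so Eq.~(\ref{eq:born}) determines these terms uniquely.

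Superposing point charges, we obtain
\begin{equation}
\delta\varphi=\left[i\sg\cdot\nabla U_1+2EU_1-(\vp\cdot\vx)\,\sg\cdot\nabla U_1
+2(\vp\cdot\nabla)(\sg\cdot\nabla)U_2\right]\xi ,
\label{eq:dphi}
\end{equation}
where
\begin{equation}
U_1=-\frac{\alpha Z}{2}\int d^3y\,\rho\,\ell,\qquad
U_2=-\frac{\alpha Z}{24}\int d^3y\,\rho\,\ell^3 .
\end{equation}
Since $\nabla^2U_1=V$ and $\nabla^2U_2=U_1$, substitution confirms that Eq.~(\ref{eq:dphi}) solves Eq.~(\ref{eq:born}) to the required order.

We now fold $\delta\varphi^\dagger$ and the neutrino wave $\chi e^{-i\vk\cdot\vx}$ with the nuclear transition current, for a parent with polarization vector $\ve$. The term independent of the momenta must be proportional to $\xi^\dagger\sg\cdot\ve\,\chi$, so it only renormalizes $g$. The terms linear in the momenta are even in $\vx$. They involve only the axial three-current $\bm J(\vx)$, normalized by $\int d^3x\,\bm J=g\ve$:
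\begin{equation}
\delta\cA=\xi^\dagger\!\int\! d^3x\left[2EU_1-(\vq\cdot\vx)\,\sg\cdot\nabla U_1
+2(\vp\cdot\nabla)(\sg\cdot\nabla)U_2\right]\sg\cdot\bm J\,\chi .
\label{eq:dA}
\end{equation}

In the first two terms the only direction besides $\ve$ is $\vq$. They have the form (\ref{eq:amp}) with $G_\lambda=0$, and so they cancel in $m_*$. It does not matter that the $H$ now depend on $E$, because Eq.~(\ref{eq:main}) holds point by point.

For the third term, rotational invariance gives
\begin{equation}
\int d^3x\,J_j\,\partial_a\partial_bU_2=\tau_1\delta_{ab}e_j+\tau_2(\delta_{aj}e_b+\delta_{bj}e_a)
\label{eq:tau}
\end{equation}
with constants $\tau_1$ and $\tau_2$. Using $2\vp\cdot\ve=\{\sg\cdot\vp,\sg\cdot\ve\}$, this term becomes
\begin{equation}
\xi^\dagger\left[(2\tau_1+3\tau_2)(\sg\cdot\vp)(\sg\cdot\ve)+5\tau_2(\sg\cdot\ve)(\sg\cdot\vp)\right]\chi .
\end{equation}
By Eq.~(\ref{eq:eom}), $\sg\cdot\vp\,\chi=(\sg\cdot\vq+k)\chi$, so the second structure again changes only the $H$. In the first, $\xi^\dagger\sg\cdot\vp=m\zeta^\dagger-E\xi^\dagger$. All that survives is
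\[
G_\lambda=m(2\tau_1+3\tau_2).
\]

This proves Eq.~(\ref{eq:withC}), with $b_C=2m(2\tau_1+3\tau_2)/g$. The two contractions of Eq.~(\ref{eq:tau}) are $(3\tau_1+2\tau_2)\ve$ and $(\tau_1+4\tau_2)\ve$, and their sum is the combination we need. With $\partial_i\partial_j\ell^3=3\ell(\delta_{ij}+\hat\ell_i\hat\ell_j)$ we find
\begin{equation}
b_C\,g\,e_i=-\frac{\alpha Zm}{8}\int d^3x\,d^3y\;\rho(\bm y)\,\ell\,
\big(5\delta_{ij}+\hat\ell_i\hat\ell_j\big)J_j(\vx).
\label{eq:bC}
\end{equation}
The surviving amplitude is identical to that of a tensor interaction. No choice of observable can cancel it without also cancelling the signal.

If $\bm J$ is $\ve$ times a spherical density, Eq.~(\ref{eq:bC}) reduces to $b_C=-\frac23\alpha Zm\langle\ell\rangle$. Here $\langle\ell\rangle$ is the mean distance between points of the weak and charge densities. For two uniform spheres $\langle\ell\rangle=36R/35$, and
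\begin{equation}
b_C=\mp\frac{24}{35}\,\alpha ZmR\qquad\mbox{for $\beta^\mp$ decay}.
\label{eq:sphere}
\end{equation}
Table~\ref{tab:bC} gives three examples. They are estimates, since the shape of $\bm J$ is modeled. Equation~(\ref{eq:bC}) should be used for precise work and for hindered transitions. A 25\% knowledge of $b_C$ in $^{18}$F corresponds to an error of $10^{-4}$ on $b$.

\begin{table}[ht]
\centering
\caption{The residual term (\ref{eq:sphere}). $Z$ and $R=\sqrt{5/3}\,r_{\rm rms}$ refer to the daughter.}
\label{tab:bC}
\medskip
\begin{tabular}{lccc}
\hline\hline
Transition & $Z$ & $R$ (fm) & $b_C$\\
\hline
$^{12}$B$\,\to{}^{12}$C & 6 & 3.19 & $-2.5\times10^{-4}$\\
$^{18}$F$\,\to{}^{18}$O & 8 & 3.58 & $+3.7\times10^{-4}$\\
$^{80}$Rb$\,\to{}^{80}$Kr & 36 & 5.42 & $+2.5\times10^{-3}$\\
\hline\hline
\end{tabular}
\end{table}

As a check of Eq.~(\ref{eq:dA}), take $\bm J=g\ve\rho$. By symmetry between $\vx$ and $\bm y$ we have $\langle\vx\cdot\nabla U_1\rangle=\langle U_1\rangle/2$, and so
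\[
\delta\cA=g\langle U_1\rangle\,\xi^\dagger\big(2E+\tfrac23\sg\cdot\vp-\tfrac16\sg\cdot\vq\big)\,\sg\cdot\ve\,\chi .
\]
In the angle-integrated interference, $\sg\cdot\vp\to-p^2/E$ and $\sg\cdot\vk\to k/3$. The relative correction to the spectrum is then
\[
-\tfrac32\,\alpha Z\langle\ell\rangle\Big(E-\frac{k}{27}+\frac{m^2}{3E}\Big),
\]
which is the known result \cite{HolsteinC,WFH}.

We have neglected terms of order $(\alpha Z)^2$ in the finite-size and recoil corrections, and Coulomb terms of higher order in the momenta. We have also neglected structure-dependent photon exchange beyond the static field.

\subsection{Radiative and atomic corrections}

The outer radiative corrections and atomic screening need no nuclear matrix elements, but they must be applied, as in any correlation measurement \cite{Gluck,Hayen}.

Soft photons multiply the rate by a function of the Dalitz point and cancel in $m_*$. The virtual correction multiplies the terms of the allowed distribution that contain $\vp$, relative to the others, by $1+(\alpha/\pi)(m^2/Ep)\,{\rm artanh}(p/E)$ \cite{Ando}. It therefore adds the known function
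\[
-\frac\alpha\pi\,\frac mp\,{\rm artanh}\frac pE
\]
to $b$ in Eq.~(\ref{eq:withC}). The effect of hard photons depends on the event selection, and that of screening on the atomic state. We do not evaluate these two here.

\section{Comparison with other searches}

\subsection{An observable linear in the data}

Data are accumulated over finite regions of the Dalitz plot, so it is useful to have a version of the test that is linear in $M$. Define
\begin{equation}
\Lambda=p^+k^-M_{++}+p^-k^+M_{--}-2u\,\re M_{+-}.
\end{equation}
Equations~(\ref{eq:kin}) and (\ref{eq:M}) give, exactly,
\begin{equation}
\frac{\Lambda}{p_\perp^2}=u\,|H_+-H_-|^2+2m\re\big(p^+G_+H_+^*+p^-G_-H_-^*\big)+|p^+G_++p^-G_-|^2 .
\label{eq:Lambda}
\end{equation}
With $g=1$ the signal is $bS$, where $S=2mEp_\perp^2$.

The SM term does not contain $H_0$ or $H_t$, and it is quadratic in weak magnetism. It is equivalent to $b=2w^2r^2u/(mE)$, which is of order $10^{-5}$ for $E_0=3m$. Equation~(\ref{eq:Lambda}) can be integrated over the Dalitz plot with any positive weight. An unknown efficiency that depends only on $E$ and $r$ changes that weight, but it does not introduce a term linear in the recoil corrections.

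\subsection{Statistical sensitivity}

Consider an ideal experiment with full acceptance, in which the three spin states along $\vn$ are prepared with equal probability. They have $(P,T)=(\pm1,1)$ and $(0,-2)$. Let
\[
\Sigma=p^+k^-+p^-k^+,\qquad\Delta=p^+k^--p^-k^+ ,
\]
with $\Delta\to-\Delta$ for $\beta^+$ decay. Give each event the weight
\begin{equation}
W=\Sigma+\tfrac92P\Delta\,n_z+\tfrac54T\left[\Sigma\,(3n_z^2-1)-6u\,(n_x^2-n_y^2)\right].
\end{equation}

The averages over the three states are $\langle P^2\rangle=\langle P^2T\rangle=2/3$ and $\langle T^2\rangle=-\langle T^3\rangle=2$, while $\langle T\rangle$ and all averages odd in $P$ vanish. For symmetric traceless matrices $Y$ and $Q$, the averages over $\vn$ are
\[
\langle(\vn Y\vn)(\vn Q\vn)\rangle=\tfrac2{15}\,{\rm tr}\,YQ,\qquad
\langle(\vn Y\vn)^2(\vn Q\vn)\rangle=\tfrac8{105}\,{\rm tr}\,Y^2Q .
\]
Together with Eq.~(\ref{eq:moments}), these give $\langle W\omega\rangle=\Lambda$.

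For the variance it is enough to use the allowed SM distribution, which has $v_z=-\Delta/2$, $Q_{zz}=\Sigma/2-t_0$ and $Q_{xx}-Q_{yy}=p_\perp^2$. Using also $\Sigma^2-\Delta^2=4up_\perp^2$, the same averages give
\begin{equation}
{\cal V}\equiv\langle W^2\omega\rangle
=t_0\Big(\frac{31}{14}\Sigma^2+\frac{27}{10}\Delta^2+\frac{150}{7}u^2\Big)
+\Sigma\Big(\frac{43}{70}\Delta^2-\frac{15}{14}\Sigma^2+\frac{30}{7}u^2\Big).
\end{equation}
The mean of $W$ over $N$ events therefore determines $b$ with the error
\begin{equation}
\delta b=\frac1{\sqrt N}\,\frac{\left(\int t_0\,d\Phi\int{\cal V}\,d\Phi\right)^{1/2}}{\int S\,d\Phi},
\label{eq:err}
\end{equation}
where $d\Phi$ is the measure on the Dalitz plot.

We evaluate this without the Fermi function and the recoil energy. Let $s=E_0^2-r^2$, so that $D=s-m^2$, and let $c$ be the cosine of the electron polar angle in the rest frame of the lepton pair. Then $d\Phi\propto r^2(D/s)\,dr\,dc$, and
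\[
k=\frac{D(E_0-rc)}{2s},\qquad p_\perp^2=\frac{D^2(1-c^2)}{4s},\qquad
\Sigma=D-2p_\perp^2,\qquad\Delta=Dc .
\]
The integrands are polynomials in $c$, and their averages over $c$ are even in $r$. Table~\ref{tab:int} lists these averages for $E_0=3m$, at the four positive nodes of the eight-point Gauss-Legendre rule. This rule reproduces the exact $\int t_0\,d\Phi$ to 0.3\%. We obtain
\begin{equation}
\delta b\simeq\frac{11}{\sqrt N}\qquad(E_0=3m).
\label{eq:eleven}
\end{equation}
The weight $W$ has not been optimized.

\begin{table}[ht]
\centering
\caption{Evaluation of Eq.~(\ref{eq:err}) for $E_0=3m$, in units $m=1$. The second column is the Gauss weight times $r^2D/s$.}
\label{tab:int}
\medskip
\begin{tabular}{ccccc}
\hline\hline
$r^2$ & weight & $\langle t_0\rangle_c$ & $\langle S\rangle_c$ & $\langle{\cal V}\rangle_c$\\
\hline
0.269 & 0.0864 & 2.757 & 3.815 & 612\\
2.209 & 0.5911 & 2.343 & 2.832 & 342\\
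5.077 & 0.8413 & 1.733 & 1.366 & 111\\
7.377 & 0.2866 & 0.974 & 0.193 & 26\\
\hline
\multicolumn{2}{c}{weighted sum} & 3.360 & 3.209 & 356\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Spectrum shapes, global fits and the LHC}

The sensitivity of the spectrum shape to $b$ was studied in Ref.~\cite{GN}. For $E_0=3m$ and $m=1$, the distribution $pE(E_0-E)^2$ has
\[
{\rm Var}(1/E)=0.02044,\qquad{\rm Var}(E)=0.17455,\qquad{\rm Cov}(E,1/E)=-0.05777 .
\]
If all form factors are known, the Fisher information on $b$ per event is ${\rm Var}(1/E)$, and $\delta b=7.0/\sqrt N$. If one linear slope is left free, as required by an unknown weak magnetism, the information is reduced by ${\rm Cov}^2/{\rm Var}(E)$, and $\delta b\simeq27/\sqrt N$.

At this end-point, removing all the form factors thus costs a factor of about 1.5 in the error, compared with a spectrum fit that assumes them known. It requires about six times fewer events than a spectrum fit with one free slope. These ratios refer to detected events, and coincidences are harder to collect than singles.

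The goal $\delta b=10^{-3}$ set in Ref.~\cite{NG} is reached with $N\simeq1.2\times10^8$. By Eq.~(\ref{eq:b}) it corresponds to $\delta\epsilon_T=1.6\times10^{-4}$, half the error of the global fit \cite{FGN}. Unlike the LHC contact-interaction limits, such a result would not assume that the mediator is heavy on the TeV scale.

\section{Experimental requirements}

The method needs the momenta of both the $\beta$ particle and the recoil, and a source with nonzero polarization and alignment. The spin of the $\beta$ particle is not analyzed. The efficiency as a function of $E$ and $r$ cancels in $m_*$, but the angular acceptance and the momentum reconstruction must be under control.

Atom traps are a natural setting. The $1^+$ nucleus $^{80}$Rb has already been polarized in a trap and its recoil momenta measured \cite{Pitcairn}, although its branch to the excited $2^+$ state would have to be separated. The decay of $^{18}$F has a smaller Coulomb term and a low end-point, but would require a new source of oriented nuclei.

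The orientation must be known accurately. In the SM, the polarization and alignment contribute $-\Delta^2/2$ and $\Delta^2/2-\Sigma t_0$ to $\Lambda$. Integrating these as in Table~\ref{tab:int}, scale errors shift $b$ by about $1.7\,\delta P/P$ and $1.5\,\delta T/T$ in magnitude. Polarizations have been determined to better than $10^{-3}$ in trapped $^{37}$K \cite{Fenker}, and similar accuracy would be needed for the alignment.

If right-handed neutrinos are neglected, the first condition of Eq.~(\ref{eq:two}) calibrates both quantities from the decay data. Suppose that the true $P$ and $T$ exceed the assumed values by fractions $\delta_P$ and $\delta_T$. To first order, the lowest eigenvalue of the reconstructed $M$ is the reconstructed rate for a spin opposite to $\vk$. In the allowed approximation it is
\begin{equation}
-\delta_P\,(Ek-\vp\cdot\vk)-\tfrac23\,\delta_T\,\vp\cdot\vk .
\end{equation}
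The two terms depend differently on the $\beta\nu$ angle, so both errors are determined. The condition $\det M=0$ holds for any form factors, any tensor coupling and any static Coulomb field, so this calibration needs no nuclear input. Its statistical cost is not included in Eq.~(\ref{eq:eleven}).

\section{Summary and Outlook}

We have shown that the Fierz term of a $1^+\to0^+$ transition can be separated from all recoil-order form factors by angular correlations alone. Without photon exchange, the ratio $m_*$ of Eq.~(\ref{eq:def}) equals the electron mass for every $V-A$ amplitude, and Eq.~(\ref{eq:main}) gives its exact response to a tensor current. Together with $\det M=0$, this is the full set of form-factor-independent constraints at a Dalitz point. Unoriented decays admit no such test at first order in $b$.

In the static Coulomb field, the leading finite-size correction to $m_*$ is the single constant of Eq.~(\ref{eq:bC}), which has the same form as the signal. Of the theoretical limitations identified in Ref.~\cite{NG}, the recoil corrections are thereby removed and the leading nuclear-size corrections are reduced to one number of order $\alpha ZmR$. Radiative and atomic corrections remain.

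A limit on $\epsilon_T$ from this method awaits a dedicated measurement. The theoretical work still needed for it is the hard-photon correction for the chosen apparatus, the screening correction, and an evaluation of Eq.~(\ref{eq:bC}), with its higher-order corrections in the heavier nuclei.

\end{document}
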